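\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}

\setlist[enumerate]{leftmargin=*}
\setlist[itemize]{labelindent=\parindent, leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\disc{\mathrm{disc}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\OO{\mathrm{O}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\1{\mathbf{1}}
\newcommand\A{\mathbb{A}}
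\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathcal{T}}

\title{A short proof of the Shimura--Waldspurger correspondence for $\Mp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Ichino determined the generic part of the automorphic discrete spectrum of $\Mp_{2n}$ by reducing the problem to a comparison of two local theta correspondences.
We give a shorter proof of their theorem.
The comparison is deduced from Howe duality and a counting argument, and needs neither the explicit theory of $A$-packets nor the Kazhdan--Lusztig algorithm.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Shimura's lifting \cite{shimura} attaches a modular form of even weight to a Hecke eigenform of half integral weight.
Waldspurger \cite{w1,w2} turned it into a description of the cusp forms on the metaplectic group $\Mp_2$ in terms of $\PGL_2$, and Gan and Ichino \cite{gi} extended this description to the generic part of the discrete spectrum of $\Mp_{2n}$.
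Their proof has a short global half and a long local half.
The local half draws on the work of M{\oe}glin and M{\oe}glin--Renard on $A$-packets \cite{m3,m4,mr}, on a companion paper about real groups \cite{gi-real}, and on two globalization theorems proved for the purpose.
In this paper we prove the same result without these ingredients.

\subsection{Near equivalence classes}

Let $F$ be a number field with ad\`ele ring $\A$, and fix a nontrivial character $\psi$ of $F \backslash \A$.
Write $L^2_\disc(\Mp_{2n})$ for the genuine discrete spectrum of $\Sp_{2n}(F) \backslash \Mp_{2n}(\A)$.
An \emph{elliptic $A$-parameter} of dimension $2n$ is a formal sum
\[
 \phi = \bigoplus_i \phi_i \boxtimes S_{d_i}, \qquad \sum_i n_i d_i = 2n,
\]
of pairwise distinct terms.
Here $S_d$ is the irreducible representation of $\SL_2(\C)$ of dimension $d$, and $\phi_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, symplectic for odd $d_i$ and orthogonal for even $d_i$.
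The parameter is \emph{generic} if every $d_i$ is $1$.
We identify $\phi_{i,v}$ with a representation of the Weil or Weil--Deligne group $L_{F_v}$ and put
\[
 \varphi_{\phi_v} = \bigoplus_i \bigoplus_{j=1}^{d_i} \phi_{i,v} |\cdot|^{\frac{d_i+1}{2}-j}.
\]

\begin{thm}[{\cite[Theorem 1.1]{gi}}]
\label{t:main1}
We have
\[
 L^2_\disc(\Mp_{2n}) = \bigoplus_\phi L^2_{\phi,\psi}(\Mp_{2n}),
\]
where $\phi$ ranges over the elliptic $A$-parameters of dimension $2n$, and $L^2_{\phi,\psi}(\Mp_{2n})$ is the (possibly zero) sum of all irreducible summands $\pi$ such that $\pi_v$ has $L$-parameter $\varphi_{\phi_v}$ relative to $\psi_v$ for almost all $v$.
\end{thm}

\subsection{Local Shimura correspondence}

Suppose for the moment that $F$ is local of characteristic zero.
All quadratic spaces in this paper have odd dimension and trivial discriminant.
The component group $S_\phi$ of a symplectic representation $\phi$ of $L_F$ is a vector space over $\Z/2\Z$, with a basis $\{a_\rho\}$ indexed by the distinct irreducible symplectic summands $\rho$ of $\phi$.
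The local Langlands correspondence \cite{a,ishimoto} is a bijection $(\phi,\eta) \mapsto \sigma_{\phi,\eta}$ from the pairs with $\dim \phi = 2n$ and $\eta \in \hat{S}_\phi$ onto $\bigsqcup_V \Irr \SO(V)$, where $\dim V = 2n+1$.
By Adams--Barbasch \cite{ab1,ab2} and Gan--Savin \cite{gs}, the theta correspondence relative to $\psi$ is a bijection
\[
 \theta : \Irr \Mp_{2n} \longrightarrow \bigsqcup_V \Irr \SO(V)
\]
which preserves temperedness and square-integrability.
We put $\pi_{\phi,\eta} = \theta^{-1}(\sigma_{\phi,\eta})$ and call $\phi$ its $L$-parameter relative to $\psi$.

\subsection{The multiplicity formula}

Let $F$ be a number field again and $\phi = \bigoplus_i \phi_i$ a generic elliptic $A$-parameter of dimension $2n$.
Put $S_\phi = \bigoplus_i (\Z/2\Z) a_i$.
There is a map $\Delta : S_\phi \to \prod_v S_{\phi_v}$ whose $v$-component sends $a_i$ to the sum of the $a_\rho$ over the irreducible symplectic summands $\rho$ of $\phi_{i,v}$, counted with multiplicity.
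For $\eta = (\eta_v) \in \bigoplus_v \hat{S}_{\phi_v}$, put $\pi_\eta = \bigotimes_v \pi_{\phi_v,\eta_v}$.
Define $\epsilon_\phi \in \hat{S}_\phi$ by $\epsilon_\phi(a_i) = \epsilon(\frac12,\phi_i)$.

\begin{thm}[{\cite[Theorem 1.4]{gi}}]
\label{t:main2}
For every generic elliptic $A$-parameter $\phi$, we have
\[
 L^2_{\phi,\psi}(\Mp_{2n}) \cong \bigoplus_{\Delta^* \eta = \epsilon_\phi} \pi_\eta .
\]
\end{thm}

\begin{rem}
Like \cite{gi}, we take as input Arthur's classification for split odd orthogonal groups (see \cite{agikms} for the status of its foundations) and its analog for generic parameters of nonsplit ones.
The analog was a hypothesis in \cite{gi} and has since been proved by Ishimoto \cite{ishimoto}.
We make no further hypothesis.
\end{rem}

\subsection{Idea of the proof}

Fix $k \ge n+2$ and put $r = n+k$.
A local pair $(\phi,\eta)$ gives two representations of the split group $\SO_{2r+1}$.
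One is the member $A_{\phi,\eta}$ of Arthur's packet for $\phi \oplus S_{2k}$, which a priori may be zero or reducible.
The other is the theta lift $B_{\phi,\eta}$ of $\pi_{\phi,\eta}$.
As in \cite{gi}, results of J.-S.~Li reduce Theorem \ref{t:main2} to the equality $A_{\phi,\eta} = B_{\phi,\eta}$.
This equality is the main difficulty, and we prove it in two steps.
\begin{itemize}
\item
We first reduce to \emph{good} parameters, those whose irreducible summands are all symplectic.
For this, certain induced representations must be irreducible.
In \cite{gi} this is established for members of $A$-packets, separately over $p$-adic fields, $\C$ and $\R$; the real case uses the Kazhdan--Lusztig algorithm.
We establish it for $B_{\phi,\eta}$ instead.
One convergent integral shows that every irreducible quotient of the induced representation occurs in the theta correspondence, and irreducibility then follows from Howe duality (Proposition \ref{p:induction}).
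The argument covers all local fields and both dual pairs at once.
\item
For good parameters, \cite{gi} proceeds by induction on $n$, using a global parameter that is not good at any other place, and treats irreducible parameters separately.
At the other places we use only the inclusion $B_{\phi,\1} \subset A_{\phi,\1}$, which holds for every parameter that can occur.
Counting then shows that the two families agree up to a permutation fixing $\1$.
This settles the case $\# S_\phi = 2$, and one auxiliary place reduces every other case to that one.
No induction is needed, and globalization theorems that predate \cite{gi} suffice.
\end{itemize}

\subsection{Relation to earlier work}

The global framework is due to Gan and Ichino.
Section \ref{s:near} and Propositions \ref{p:stable} and \ref{p:equal} reprove, with some shortcuts, what we need of it.
The device of placing one local parameter at two places is also theirs.
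The integral in \S \ref{s:induction} is the one behind the induction principle of Kudla \cite{kudla} and Adams--Barbasch \cite{ab1,ab2}; a version for $p$-adic unitary groups, with a nonvanishing statement, is in \cite[\S 8]{gi2}.
Combining Howe duality with unitarity, or with the multiplicity one of a Langlands quotient, is familiar in the $p$-adic theory; see \cite{gs}, \cite{atobe}, \cite[Lemma 5.2]{gi} and \cite{cz2}.
Our contribution is the use of these ideas over all local fields in place of the theory of $A$-packets, together with the argument of \S \ref{s:comparison}.

W.-W.~Li \cite{wwli} has extended Theorem \ref{t:main2} to all parameters by the trace formula, but his proof takes the results of \cite{gi} as input.
Chen and Zou \cite{cz1} adapted the method of \cite{gi} to other classical groups.
Over $p$-adic fields, the local comparison can also be approached through explicit constructions of $A$-packets; see \cite[\S 6.3]{gi} and \cite{chen}.

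We give up one feature of \cite{gi}.
At real places we quote the nonvanishing of quadratic twists for $\GL_2$ \cite{w2,fh}, which Gan and Ichino chose to avoid.

\subsection*{Notation}

Representations of metaplectic groups are genuine.
Over archimedean fields we use Casselman--Wallach representations, completed tensor products and continuous multilinear forms.
The rank of a group means its absolute rank.
Normalized parabolic induction is written $\tau \times \tau'$ and $\tau \rtimes \pi$; on a metaplectic group, $\tau$ is first twisted by the usual genuine character $\chi_\psi$ \cite{gs}.
For irreducible $\tau$, the representations $\tau \rtimes \pi$ and $\tau^\vee \rtimes \pi$ have the same composition factors.

The \emph{exponent} of an essentially square-integrable representation $\delta$ of $\GL_d$ is the real number $e(\delta)$ such that $\delta |\det|^{-e(\delta)}$ is unitary.
Recall that
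\begin{equation}
\label{eq:commute}
 \delta \times \delta' \cong \delta' \times \delta \quad \text{if } e(\delta) - e(\delta') \notin \tfrac12 \Z,
\end{equation}
since both sides are then irreducible.
A representation of $L_F$, or the corresponding representation of $\GL_d$, is \emph{almost tempered} if the exponents of the irreducible summands of the parameter lie in $(-\frac12,\frac12)$.
Local components of unitary cuspidal representations of $\GL_d(\A)$ are almost tempered.

We use the Langlands classification in the following form \cite{bw,bj}.
An irreducible representation of a metaplectic or odd orthogonal group is the unique irreducible quotient of a standard module $\delta_1 \times \dots \times \delta_t \rtimes \rho$, where $e(\delta_1) \ge \dots \ge e(\delta_t) > 0$ and $\rho$ is tempered.
It is also the unique irreducible subrepresentation of $\delta_1^\vee \times \dots \times \delta_t^\vee \rtimes \rho$, and it has multiplicity one in each.
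The $e(\delta_i)$ are its \emph{Langlands exponents}.

\section{\textbf{Some known results}}

In this section, we state the facts about theta lifts and orthogonal groups that we use.
None of them depends on \cite{gi}.
The integer $k$ stays fixed, so that everything said for $n$ also applies to any $m \le n$, with $r$ replaced by $m+k$.

\subsection{Local theta lifts}

Let $F$ be local.
Let $(G,H)$ consist of a metaplectic group and an orthogonal group $\OO(V)$, in either order, and let $\omega$ be the Weil representation of $G \times H$.
It depends only on the orbit of $\psi$ under $(F^\times)^2$.
Write $\TT(\pi,\sigma)$ for the space of invariant trilinear forms on $\omega \times \pi^\vee \times \sigma^\vee$.
Irreducible $\pi$ and $\sigma$ \emph{correspond} if $\TT(\pi,\sigma) \ne 0$; in the archimedean case this agrees with the definition by Harish-Chandra modules \cite{bs}.
Howe duality \cite{howe,w3,gt} says that
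\begin{equation}
\label{eq:howe}
 \sum_{\sigma \in \Irr H} \dim \TT(\pi,\sigma) \le 1 \quad \text{for every } \pi \in \Irr G.
\end{equation}
We have $\OO(V) = \SO(V) \times \{\pm 1\}$.
If $\dim V \ge 2n+1$, at most one extension to $\OO(V)$ of an irreducible representation of $\SO(V)$ occurs in the correspondence with $\Mp_{2n}$ \cite{sz}, so we pass freely between the two groups.

The pair $(\Mp_{2n},\SO_{2r+1})$ is in the stable range.
Its theta correspondence is therefore an everywhere defined injection
\[
 \vartheta : \Irr \Mp_{2n} \longrightarrow \Irr \SO_{2r+1},
\]
and it preserves unitarity \cite{li1}.
We put $B_{\phi,\eta} = \vartheta(\pi_{\phi,\eta})$.

Finally, suppose that unramified representations of two unramified groups correspond, and that the ranks differ by $l$.
Then the $L$-parameter for the larger group is obtained from that for the smaller group by adding
\begin{equation}
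\label{eq:unram}
 |\cdot|^{l-\frac12} \oplus |\cdot|^{l-\frac32} \oplus \dots \oplus |\cdot|^{\frac12-l}.
\end{equation}

\subsection{Global theta lifts}

We apply $\theta$ and $\vartheta$ to adelic representations place by place.
Let $m(\pi)$ and $m_\disc(\pi)$ be the dimensions of the spaces of maps from $\pi$ to automorphic forms and to square-integrable automorphic forms.
Let $\nu$ be the spinor norm.
The next theorem involves the notion of rank of a unitary representation, of which we need only the stated properties.

\begin{thm}[J.-S.~Li \cite{li2,li3}]
\label{t:li}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item
Over a local field, $(\pi,\chi) \mapsto \vartheta(\pi) \otimes (\chi \circ \nu)$ is a bijection from the pairs consisting of a unitary $\pi \in \Irr \Mp_{2n}$ and a quadratic character $\chi$ onto the irreducible unitary representations of $\SO_{2r+1}$ of rank $2n$.
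\item
If an irreducible summand $\sigma$ of $L^2_\disc(\SO_{2r+1})$ has a local component of rank $2n$, then $\sigma \cong \vartheta(\pi) \otimes (\chi \circ \nu)$ for an irreducible unitary representation $\pi$ of $\Mp_{2n}(\A)$ and an automorphic quadratic character $\chi$.
\item
For every irreducible unitary representation $\pi$ of $\Mp_{2n}(\A)$, we have
\[
 m_\disc(\pi) \le m_\disc(\vartheta(\pi)) \le m(\pi).
\]
\end{enumerate}
\end{thm}

The \emph{global lift} of an irreducible cuspidal representation is the space of its integrals against theta functions.
If it is nonzero and square-integrable, then it is irreducible and is the tensor product of the local lifts \cite[Corollary 7.1.3]{kr}.
Its constant terms are given by the global lifts to the smaller members of the Witt tower \cite{rallis}, so it is cuspidal when those vanish.
The Rallis inner product formula gives the following criterion.

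\begin{thm}[\cite{kr,gjs,gqt,y}]
\label{t:rallis}
Let $\pi$ be an irreducible cuspidal representation of $\Mp_{2n}(\A)$, or of $\SO(V)(\A)$ with $\dim V = 2n+1$, whose global lifts to groups of rank less than $n$ all vanish.
If its partial standard $L$-function does not vanish at $\frac12$, then $\pi$ has a nonzero global lift to a group of rank $n$.
In the first case this is a lift to $\OO(V)$ for some $V$; in the second it is a lift to $\Mp_{2n}$ of some automorphic extension of $\pi$ to $\OO(V)(\A)$.
The converse holds if every $\pi_v$ has an almost tempered parameter.
\end{thm}

No local condition appears, because $V$ or the extension is allowed to vary.
The hypothesis in the converse makes the local doubling integrals converge at the center.

\subsection{Local $L$- and $A$-packets}
\label{ss:packets}

Let $F$ be local and $\phi$ an almost tempered symplectic representation of $L_F$.
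Write
\[
 \phi = \varphi \oplus \phi_0 \oplus \varphi^\vee,
\]
where $\phi_0$ is good and the irreducible summands of $\varphi$ are not symplectic and have nonnegative exponents.
Then $S_\phi = S_{\phi_0}$.
The representation of a general linear group attached to $\varphi$ has the form $\tau = \tau_+ \times \tau_u$, where $\tau_u$ is tempered and the exponents of $\tau_+$ lie in $(0,\frac12)$.
We have
\begin{equation}
\label{eq:L-ind}
 \sigma_{\phi,\eta} \cong \tau \rtimes \sigma_{\phi_0,\eta}.
\end{equation}
For tempered $\phi$ this is part of the construction of tempered packets, since $S_\phi = S_{\phi_0}$.
In general one needs, in addition, that the standard module of $\sigma_{\phi,\eta}$ is irreducible.
If $F$ is $p$-adic, then $L(s,\Sym^2 \phi)$ is regular at $s=1$, so the packet is generic \cite[Appendix B]{gi2}, and standard modules of generic packets are irreducible \cite[\S 2.14]{mw}.
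If $F$ is archimedean, a standard module can be reducible only if its real exponent pairs with some coroot to at least $1$ \cite{spehv}, which is not the case here.

Put $\phi' = \phi \oplus S_{2k}$.
The component group of $\phi'$ modulo the center is naturally $S_\phi$.
So Arthur \cite[\S 1.5]{a} attaches to each $\eta \in \hat{S}_\phi$ a semisimple representation $A_{\phi,\eta}$ of finite length.
We use only three formal properties.
\begin{enumerate}[label=(A\arabic*)]
\item \label{A:ind}
$A_{\phi,\eta}$ is the semisimplification of $\tau \rtimes A_{\phi_0,\eta}$ \cite[\S\S 1.5, 2.4]{a}.
\item \label{A:base}
If $\phi$ is tempered, then $A_{\phi,\1}$ contains the member of the $L$-packet of $\varphi_{\phi'}$ with trivial character \cite[Proposition 7.4.1]{a}.
This member is the unique irreducible subrepresentation of
$|\cdot|^{\frac12-k} \times \dots \times |\cdot|^{-\frac12} \rtimes \sigma_{\phi,\1}$.
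\item \label{A:zero}
If $\phi = 0$, then $A_{\phi,\1}$ is the trivial representation of $\SO_{2k+1}$, and hence equals $B_{\phi,\1}$.
\end{enumerate}

\subsection{Multiplicity formulas for orthogonal groups}

Let $F$ be a number field.
By \cite[Theorem 1.5.2]{a} and \cite{ishimoto}, $L^2_\disc(\SO(V))$ is a sum of near equivalence classes $L^2_\phi(\SO(V))$ attached to $A$-parameters, as in Theorem \ref{t:main1}.
Let $\phi$ be generic elliptic of dimension $2n$, put $\phi' = \phi \oplus S_{2k}$, and define adelic representations $\sigma_\eta$, $A_\eta$, $B_\eta$ in the same way as $\pi_\eta$.
The multiplicity formulas of the same references read
\begin{align}
 \bigoplus_{\dim V = 2n+1} L^2_\phi(\SO(V)) & \cong \bigoplus_{\Delta^* \eta = \1} \sigma_\eta, \label{eq:amf1} \\
 L^2_{\phi'}(\SO_{2r+1}) & \cong \bigoplus_{\Delta^* \eta = \epsilon_\phi} A_\eta. \label{eq:amf2}
\end{align}
In \eqref{eq:amf1}, the condition on $\eta$ forces the product of the Hasse invariants of the local spaces to be $1$, so $\sigma_\eta$ lives on a unique global $\SO(V)$.
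In \eqref{eq:amf2}, we have identified Arthur's sign character \cite[(1.5.6)]{a} with $\epsilon_\phi$, as in \cite[Lemma 4.3]{gi}.
Indeed, the adjoint representation is
\[
 \Sym^2 \phi' = \Sym^2 \phi \oplus \Sym^2 S_{2k} \oplus \bigoplus_i \phi_i \boxtimes S_{2k}.
\]
Its only constituents with symplectic first factor are the $\phi_i \boxtimes S_{2k}$, and $a_j$ acts on $\phi_i \boxtimes S_{2k}$ by $-1$ exactly when $j=i$.

\section{\textbf{Near equivalence classes and cuspidality}}
\label{s:near}

In this section, we prove Theorem \ref{t:main1} and show that generic parameters carry only cusp forms.

\begin{proof}[Proof of Theorem \ref{t:main1}]
Let $\pi$ be an irreducible summand of $L^2_\disc(\Mp_{2n})$.
By Theorem \ref{t:li}(iii), $\vartheta(\pi)$ occurs discretely, so it has an elliptic $A$-parameter $\phi' = \bigoplus_i \phi_i \boxtimes S_{d_i}$.
For almost all $v$, the parameter $\varphi_{\phi'_v}$ is the sum of the parameter of $\pi_v$ and \eqref{eq:unram} with $l=k$.
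The exponents of $\pi_v$ are at most $n$, because $\pi_v$ has bounded matrix coefficients and the half sum of the positive roots is $(n,\dots,1)$.
Hence the largest exponent of $\varphi_{\phi'_v}$ is $k-\frac12$.

The character $|\cdot|^{k-\frac12}$ comes from some term $\phi_i \boxtimes S_{d_i}$.
As $\phi_{i,v}$ is almost tempered, $d_i \ge 2k$.
Since $\dim \phi' < 4k$, only one term has $d_i \ge 2k$, and its $\phi_i$ is a character, necessarily quadratic.
In particular, $i$ does not depend on $v$.
The bound on the exponents now gives $d_i = 2k$ and $\phi_{i,v} = 1$.
This holds for almost all $v$, so $\phi_i = 1$.

Thus $\phi' = \phi \oplus S_{2k}$ with $\phi$ elliptic, and $\pi_v$ has parameter $\varphi_{\phi_v}$ for almost all $v$.
By the Jacquet--Shalika theorem \cite[Theorem 4.4]{js}, this property determines $\phi$.
\end{proof}

\begin{lem}
\label{l:cusp}
Let $G$ be $\Mp_{2n}$ or $\SO(V)$ with $\dim V = 2n+1$, and let $\phi$ be a generic elliptic $A$-parameter.
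An irreducible space of automorphic forms on $G$ with $L$-parameter $\phi_v$ for almost all $v$ is cuspidal.
\end{lem}

\begin{proof}
Otherwise it is a subquotient of $\tau_1 \times \dots \times \tau_t \rtimes \pi_0$, where $t \ge 1$ and all factors are cuspidal \cite{langlands}.
The representation $\pi_0$ has an $A$-parameter, by Theorem \ref{t:main1} or its orthogonal counterpart.
By \cite[Theorem 4.4]{js}, the isobaric sum of the $\phi_i$ then contains $\tau_1 \boxplus \tau_1^\vee$.
This is impossible, since the $\phi_i$ are self-dual and distinct.
\end{proof}

\section{\textbf{Theta lifts and parabolic induction}}
\label{s:induction}

In this section, $F$ is any local field of characteristic zero.
We show that $B_{\phi,\eta}$ has the same inductive property as $A_{\phi,\eta}$.

\subsection{Irreducibility from Howe duality}

Let $(G,H)$ be a dual pair as above, attached to spaces
\[
 U = X \oplus U_0 \oplus X^*, \qquad U' = Y \oplus U_0' \oplus Y^*,
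\]
where $X, X^*, Y, Y^*$ are isotropic of dimension $d$.
Let $P \subset G$ and $Q \subset H$ be the stabilizers of $X$ and $Y$.
Let $(G_0,H_0)$ be the pair attached to $(U_0,U_0')$, with Weil representation $\omega_0$.
We assume that
\[
 l = \rank H - \rank G \ge 0.
\]

\begin{prop}
\label{p:induction}
Suppose that $\pi_0 \in \Irr G_0$ and $\sigma_0 \in \Irr H_0$ correspond.
Let $\tau \in \Irr \GL_d$ be almost tempered, and assume that $\tau \rtimes \pi_0$ is irreducible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item
The maximal semisimple quotients of $\tau \rtimes \sigma_0$ and $\tau^\vee \rtimes \sigma_0$ are irreducible and correspond to $\tau \rtimes \pi_0$.
In particular, they are isomorphic.
\item
If $\tau$ is tempered and $\sigma_0$ is unitary, then $\tau \rtimes \sigma_0$ is irreducible.
\item
If the exponents of $\tau$ lie in $(0,\frac12)$ and the Langlands exponents of $\sigma_0$ lie in $\frac12 \Z$, then $\tau \rtimes \sigma_0$ is irreducible.
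\end{enumerate}
\end{prop}

\begin{proof}
We construct an element $T$ of $\TT(\tau \rtimes \pi_0, \tau^\vee \rtimes \sigma_0)$ that is nondegenerate in its last variable.

\emph{The mixed model} (see \cite{kudla,ab2}).
Realize the Weil representation $\omega'$ of $G_0 \times H$ on the Schwartz functions $\Hom(Y,U_0) \to \omega_0$.
Realize $\omega$ on the Schwartz functions $f : \Hom(X,U') \to \omega'$, with $H$ acting by $(\omega(h) f)(x) = \omega'(h) (f(h^{-1} x))$.
We write $f(x,y) \in \omega_0$ for the value of $f(x)$ at $y$.
Let $p \in P$ and $q \in Q$ have Levi components $(a,g_0)$ and $(b,h_0)$.
For $x \in \Hom(X,Y)$, the formulas of the model give
\[
 (\omega(p,q) f)(x,0) = |\det a|^{\frac12 \dim U'} |\det b|^{\frac12 \dim U_0} \, \omega_0(g_0,h_0) f(b^{-1} x a, 0).
\]
The unipotent radicals act trivially because $x$ takes values in $Y$ and $y=0$.
We have suppressed a factor $\chi_\psi$ on the metaplectic side, which cancels against the twist in the definition of $\rtimes$.
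The modulus characters are $\delta_P(a) = |\det a|^{\dim U_0 + d \pm 1}$ and $\delta_Q(b) = |\det b|^{\dim U_0' + d \mp 1}$, with the upper signs when $U$ is symplectic.
Hence the scalar factor above equals
\begin{equation}
\label{eq:factor}
 \delta_P(a)^{\frac12} \, \delta_Q(b)^{\frac12} \, |\det a / \det b|^{l + \frac{d}{2}}.
\end{equation}

\emph{The integral.}
Fix a nonzero $T_0 \in \TT(\pi_0,\sigma_0)$, and identify $X$ and $Y$ with $F^d$.
For $x \in \GL_d$, define a trilinear form $T_x$ on $\omega_0 \times (\tau^\vee \otimes \pi_0^\vee) \times (\tau \otimes \sigma_0^\vee)$ by
\[
 T_x(f_0, u^\vee \otimes v, u \otimes v') = \langle \tau(x^{-1}) u, u^\vee \rangle \, T_0(f_0,v,v').
\]
The contragredients of $\tau \rtimes \pi_0$ and $\tau^\vee \rtimes \sigma_0$ consist of sections $s$ and $s'$ with values in $\tau^\vee \otimes \pi_0^\vee$ and $\tau \otimes \sigma_0^\vee$.
With $dx$ a Haar measure on $\GL_d$, put
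\[
 T(f,s,s') = \int_{P \backslash G} \int_{Q \backslash H} \int_{\GL_d}
 T_x \big( (\omega(g,h) f)(x,0), s(g), s'(h) \big) \, |\det x|^{l+\frac{d}{2}} \, dx \, dh \, dg.
\]
To see that the inner integral converges, use Cartan coordinates $|x_1| \ge \dots \ge |x_d|$.
The Haar measure has density $O(\prod_i |x_i|^{d+1-2i})$.
Since $\tau$ is almost tempered, there is $c < \frac12$ such that the matrix coefficients of $\tau^\vee$ are
\[
 O \Big( \prod_i |x_i|^{-\frac12(d+1-2i)} \max(|x_i|,|x_i|^{-1})^c \Big).
\]
The integral is therefore dominated by a product of integrals over $F^\times$ of
\[
 |x_i|^{l+d-i+\frac12} \max(|x_i|,|x_i|^{-1})^c
\]
against bounded functions that decrease rapidly at infinity.
These converge because $l+d-i+\frac12 > c$.
In the archimedean case, the implied constants are continuous seminorms.
By \eqref{eq:factor} and the substitution $x \mapsto b x a^{-1}$, the inner integral transforms under $P \times Q$ by $\delta_P \delta_Q$.
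So the outer integrals, over compact spaces, are well defined, and $T$ is invariant.

\emph{Nondegeneracy.}
Suppose that $T(f,s,s') = 0$ for all $f$ and $s$; we claim that $s'=0$.
Let $s$ concentrate near the identity coset, and take $f(x) = \alpha(x) f'$, where $f' \in \omega'$ and $\alpha$ is a test function supported on the injective maps $X \to U'$.
We obtain
\[
 \int_{Q \backslash H} \int_{\GL_d} \alpha(h^{-1} x) \, T_x \big( (\omega'(h) f')(0), w, s'(h) \big) \, |\det x|^{l+\frac{d}{2}} \, dx \, dh = 0
\]
for all $w \in \tau^\vee \otimes \pi_0^\vee$.
By Witt's theorem, $(h,x) \mapsto h^{-1} x$ identifies $Q \backslash (H \times \GL_d)$ with the locally closed submanifold of $\Hom(X,U')$ formed by the injective maps with isotropic image.
The last display is thus the integral of $\alpha$ against a continuous density on this submanifold.
As $\alpha$ is arbitrary, the density vanishes.
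Since $(\omega'(h) f')(0)$ is an arbitrary element of $\omega_0$, each $s'(h)$ lies in the common kernel of all the functionals $T_x(f_0,w,\cdot)$.
This kernel is a proper closed invariant subspace of the irreducible representation $\tau \otimes \sigma_0^\vee$, so it is zero.
Hence $s'=0$.

\emph{Proof of} (i).
For $\sigma \in \Irr H$, a map $\tau^\vee \rtimes \sigma_0 \to \sigma$ dualizes to a map $\sigma^\vee \to (\tau^\vee \rtimes \sigma_0)^\vee$, along which we can pull back $T$.
By nondegeneracy, this gives an injection
\[
 \Hom_H(\tau^\vee \rtimes \sigma_0, \sigma) \longrightarrow \TT(\tau \rtimes \pi_0, \sigma).
\]
Now \eqref{eq:howe} proves the assertion for $\tau^\vee \rtimes \sigma_0$.
Since $\tau \rtimes \pi_0$ is irreducible, it is isomorphic to $\tau^\vee \rtimes \pi_0$.
Replacing $\tau$ by $\tau^\vee$ proves the assertion for $\tau \rtimes \sigma_0$.

\emph{Proof of} (ii).
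Here $\tau \rtimes \sigma_0$ is unitary, hence semisimple, and (i) applies.

\emph{Proof of} (iii).
Let $\delta_1 \times \dots \times \delta_t \rtimes \rho$ be the standard module of $\sigma_0$.
By \eqref{eq:commute}, we can move $\tau$ past each $\delta_i$.
This gives a surjection and an injection
\[
 \delta_1 \times \dots \times \delta_t \times \tau \rtimes \rho \twoheadrightarrow \tau \rtimes \sigma_0,
 \qquad
 \tau^\vee \rtimes \sigma_0 \hookrightarrow \delta_1^\vee \times \dots \times \delta_t^\vee \times \tau^\vee \rtimes \rho.
\]
The first of these four representations is a standard module, because $e(\delta_t) \ge \frac12$.
Let $J$ be its Langlands quotient.
Then $J$ is a quotient of $\tau \rtimes \sigma_0$, and hence of $\tau^\vee \rtimes \sigma_0$ by (i).
But $J$ is also the unique irreducible subrepresentation of $\tau^\vee \rtimes \sigma_0$, and has multiplicity one there.
So $\tau^\vee \rtimes \sigma_0 = J$, and $\tau \rtimes \sigma_0$ has the same composition factors.
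\end{proof}

\subsection{Application to the two dual pairs}

\begin{lem}
\label{l:half}
If $\pi \in \Irr \Mp_{2n}$ is tempered, then the Langlands exponents of $\vartheta(\pi)$ lie in $\frac12 \Z$.
\end{lem}

\begin{proof}
Let $F$ be archimedean.
The coordinates of the infinitesimal character of $\pi$ have real parts in $\frac12 \Z$.
The same holds for $\vartheta(\pi)$, whose infinitesimal character is obtained by adjoining half-integers \cite{przebinda}.
A factor $\delta$ of a standard module contributes coordinates with real parts in $e(\delta) + \frac12 \Z$, and the lemma follows.

Let $F$ be $p$-adic, and suppose that the lemma fails.
Let $\delta$ be the first factor of the standard module of $\vartheta(\pi)$ with $e(\delta) \notin \frac12 \Z$.
By \eqref{eq:commute}, $\vartheta(\pi)$ embeds in $\delta^\vee \rtimes \sigma'$ for some irreducible $\sigma'$.
So the corresponding Jacquet module of $\omega$ maps nontrivially to $\pi \otimes \delta^\vee \otimes \sigma'$.
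Consider Kudla's filtration of this Jacquet module \cite[Theorem 2.8]{kudla}, \cite[Proposition 7.3]{gs}.
On every layer but the bottom one, the general linear group acts by a representation induced from a product with a factor $|\det|^j$, $j \in \frac12 \Z$.
These layers do not map to $\delta^\vee$, whose cuspidal support has no exponent in $\frac12 \Z$.
The bottom layer, if present, is induced from $C_c^\infty(\GL_d) \otimes \omega_0$.
It follows that $\pi$ is a quotient of $\delta \rtimes \pi'$ for some $\pi'$.
As $e(\delta) > 0$, this contradicts Casselman's criterion for the tempered representation $\pi^\vee$.
\end{proof}

\begin{cor}
\label{c:induction}
Let $\phi$ be almost tempered, with $\phi_0$ and $\tau$ as in \S \ref{ss:packets}.
Then
\[
 \pi_{\phi,\eta} \cong \tau \rtimes \pi_{\phi_0,\eta}, \qquad B_{\phi,\eta} \cong \tau \rtimes B_{\phi_0,\eta}.
\]
\end{cor}

\begin{proof}
First let $G$ be orthogonal and $H$ metaplectic, with $l=0$.
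By \eqref{eq:L-ind}, both $\tau_u \rtimes \sigma_{\phi_0,\eta}$ and $\tau \rtimes \sigma_{\phi_0,\eta}$ are irreducible.
By Proposition \ref{p:induction}(i), (ii), the tempered representation $\pi_1 = \tau_u \rtimes \pi_{\phi_0,\eta}$ is irreducible and corresponds to $\tau_u \rtimes \sigma_{\phi_0,\eta}$.
By (i) and (iii), $\tau_+ \rtimes \pi_1$ is irreducible and corresponds to $\sigma_{\phi,\eta}$.
This is the first assertion.

Now let $G$ be metaplectic and $H$ orthogonal, with $l=k$.
As $B_{\phi_0,\eta}$ is unitary, (i) and (ii) give $\vartheta(\pi_1) = \tau_u \rtimes B_{\phi_0,\eta}$.
By Lemma \ref{l:half}, (i) and (iii) then give $\vartheta(\tau_+ \rtimes \pi_1) = \tau_+ \rtimes \vartheta(\pi_1)$.
\end{proof}

\section{\textbf{Generic elliptic $A$-parameters}}

In this section, $F$ is a number field and $\phi$ is a generic elliptic $A$-parameter of dimension $2n$.
We describe $L^2_{\phi,\psi}(\Mp_{2n})$ by means of each of the two theta correspondences.

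\subsection{The stable range}

\begin{prop}
\label{p:stable}
Applying $\vartheta$ to each irreducible summand of $L^2_{\phi,\psi}(\Mp_{2n})$ yields $\bigoplus_{\Delta^* \eta = \epsilon_\phi} A_\eta$.
\end{prop}

\begin{proof}
Let $\pi$ be irreducible and unitary, with $\pi_v = \pi_{\phi_v,\1}$ for almost all $v$.
By Lemma \ref{l:cusp}, $m(\pi) = m_\disc(\pi)$.
So $m_\disc(\pi) = m_\disc(\vartheta(\pi))$ by Theorem \ref{t:li}(iii).
In view of \eqref{eq:unram} and \eqref{eq:amf2}, it remains to show that every irreducible summand $\sigma$ of $L^2_{\phi'}(\SO_{2r+1})$ is $\vartheta(\pi)$ for some such $\pi$.

For almost all $v$, we have $\sigma_v = \vartheta(\pi_{\phi_v,\1})$ by \eqref{eq:unram}, and $\pi_{\phi_v,\1}$ is unitary.
To see the latter, multiply the exponents of $\phi_v$ by $t \in [0,1]$.
By Corollary \ref{c:induction}, this gives a continuous family of irreducible principal series of $\Mp_{2n}(F_v)$.
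They are Hermitian because $\phi_v$ is, and the one at $t=0$ is unitary.
Hence all are unitary (see \cite[Lemma 3.3]{lmt}).

By Theorem \ref{t:li}(i), (ii), we now have $\sigma \cong \vartheta(\pi) \otimes (\chi \circ \nu)$, where $\pi$ is unitary, and $\pi_v = \pi_{\phi_v,\1}$ and $\chi_v = 1$ for almost all $v$.
As $\chi$ is automorphic, it is trivial.
\end{proof}

\subsection{The equal rank case}

\begin{prop}
\label{p:equal}
If $L(\frac12,\phi) \ne 0$, then
\[
 L^2_{\phi,\psi}(\Mp_{2n}) \cong \bigoplus_{\Delta^* \eta = \1} \pi_\eta,
\]
and the summand $\pi_\eta$ has a nonzero global lift isomorphic to $\sigma_\eta$.
\end{prop}

\begin{proof}
Consider an irreducible summand of $L^2_{\phi,\psi}(\Mp_{2n})$ or of some $L^2_\phi(\SO(V))$.
It is cuspidal by Lemma \ref{l:cusp}.
Its global lifts to groups of smaller rank vanish by \eqref{eq:unram}, since $\phi_v$ is almost tempered.
For the same reason the local factors $L(s,\phi_v)$ are finite at $\frac12$, so the partial $L$-function does not vanish there.
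By Theorem \ref{t:rallis}, the summand has a nonzero cuspidal global lift in equal rank.

Thus $\theta$ matches the representations $\pi$ and $\sigma$ that occur on the two sides.
For such a pair, integration against theta functions pairs the two multiplicity spaces.
The pairing takes values in a space of invariant trilinear forms which is one-dimensional by \eqref{eq:howe}.
It is nondegenerate on both sides, because every realization of $\pi$ or $\sigma$ has a nonzero cuspidal lift.
Hence the multiplicities agree (compare \cite[Proposition 2.6]{g1}), and \eqref{eq:amf1} finishes the proof.
\end{proof}

\begin{cor}
\label{c:compare}
Assume that $L(\frac12,\phi) \ne 0$.
Then
\begin{equation}
\label{eq:compare}
 \bigoplus_{\Delta^* \eta = \1} A_\eta \cong \bigoplus_{\Delta^* \eta = \1} B_\eta .
\end{equation}
Moreover, $B_{\phi_v,\1} \subset A_{\phi_v,\1}$ at every place where $\phi_v$ is tempered.
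\end{cor}

\begin{proof}
Each $L(\frac12,\phi_i)$ is nonzero, so $\epsilon_\phi = \1$ by the functional equation.
Propositions \ref{p:stable} and \ref{p:equal} then give \eqref{eq:compare}.

By Proposition \ref{p:equal}, $\pi_\1$ is cuspidal and its global lift to the split group $\SO_{2n+1}$ is $\sigma_\1$.
Let $\varSigma$ be its global lift to $\SO_{2r+1}$.
Since $r > 2n$, Weil's convergence criterion shows that $\varSigma$ is square-integrable \cite{weil,li3}.
By Rallis' formula \cite{rallis}, its constant term along the parabolic subgroup with Levi component $\GL_k \times \SO_{2n+1}$ is obtained by evaluating at $0$ in the mixed model and lifting to $\SO_{2n+1}$.
This constant term is therefore nonzero, and the Levi component acts on it by $|\det|^n \otimes \sigma_\1$.
The square root of the modulus character is $|\det|^{n+k/2}$.
Hence $\varSigma \cong B_\1$, and at every place
\[
 B_{\phi_v,\1} \hookrightarrow |\det|^{-\frac{k}{2}} \rtimes \sigma_{\phi_v,\1}
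 \hookrightarrow |\cdot|^{\frac12-k} \times \dots \times |\cdot|^{-\frac12} \rtimes \sigma_{\phi_v,\1}.
\]
Now apply \ref{A:base}.
\end{proof}

\section{\textbf{Comparison of local packets}}
\label{s:comparison}

In this section, we prove the following local statement.
By Proposition \ref{p:stable} and the injectivity of $\vartheta$, it implies Theorem \ref{t:main2}.

\begin{prop}
\label{p:key}
Let $F$ be a local field of characteristic zero, $\psi$ a nontrivial character of $F$, and $\phi$ an almost tempered symplectic representation of $L_F$ of dimension at most $2n$.
Then $A_{\phi,\eta} = B_{\phi,\eta}$ for all $\eta \in \hat{S}_\phi$.
\end{prop}

By \ref{A:ind} and Corollary \ref{c:induction}, an inclusion $B_{\phi_0,\xi} \subset A_{\phi_0,\eta}$ or an equality $B_{\phi_0,\xi} = A_{\phi_0,\eta}$ implies the same relation for $\phi$.
The case $\phi_0 = 0$ is \ref{A:zero}.
So in each proof below we may assume that $\phi$ is good and nonzero.
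In particular, $F \ne \C$.

\subsection{Globalization}

The next lemma is deduced from known results in Appendix \ref{a:global}.
It asks for nothing at the places outside $S$.

\begin{lem}
\label{l:global}
Let $\F$ be a number field and $S$ a nonempty finite set of noncomplex places.
For $v \in S$, let $\rho_v$ be an irreducible symplectic representation of $L_{\F_v}$ of dimension $2m$.
Assume that $\F$ is totally imaginary, or that $\F$ is totally real and $m=1$.
Then there are infinitely many symplectic cuspidal representations $\varPhi$ of $\GL_{2m}$ over $\F$ such that $\varPhi_v = \rho_v$ for $v \in S$ and $L(\frac12,\varPhi) \ne 0$.
\end{lem}

Write the good parameter $\phi$ as a sum $\bigoplus_i \rho_i$ of irreducible representations, repetitions allowed.
If $F = \R$, each $\rho_i$ has dimension $2$.
Choose a number field $\F$ with two places $u \ne u'$ such that $\F_u = \F_{u'} = F$, totally imaginary if $F$ is $p$-adic and real quadratic if $F = \R$.
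By weak approximation, there is a global additive character whose components at $u$ and $u'$ lie in the $(F^\times)^2$-orbit of $\psi$.

A \emph{globalization} of $\phi$ is a generic elliptic $A$-parameter $\varPhi = \bigoplus_i \varPhi_i$ over $\F$ such that
\[
 \varPhi_{i,u} = \varPhi_{i,u'} = \rho_i, \qquad L(\tfrac12,\varPhi_i) \ne 0 \quad \text{for all $i$}.
\]
Globalizations exist by Lemma \ref{l:global}, and Corollary \ref{c:compare} applies to them.
The maps $S_\varPhi \to S_\phi$ at $u$ and $u'$ are equal and surjective.

\subsection{The packets agree up to a permutation}

\begin{lem}
\label{l:base}
For all $F$, $\psi$, $\phi$ as in Proposition \ref{p:key}, we have $B_{\phi,\1} \subset A_{\phi,\1}$.
\end{lem}

\begin{proof}
A good parameter is tempered.
Apply Corollary \ref{c:compare} to a globalization at the place $u$.
\end{proof}

\begin{lem}
\label{l:perm}
For all $F$, $\psi$, $\phi$ as in Proposition \ref{p:key}, there is a permutation $\beta$ of $\hat{S}_\phi$ with $\beta(\1) = \1$ such that $A_{\phi,\eta} = B_{\phi,\beta(\eta)}$ for all $\eta$.
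In particular, Proposition \ref{p:key} holds whenever $\# S_\phi \le 2$.
\end{lem}

\begin{proof}
Choose a globalization $\varPhi$, and let $R$ be the representation \eqref{eq:compare} for $\varPhi$.
For representations $C$, $C'$ of the local orthogonal group, put
\[
 [C,C'] = C \otimes C' \otimes \bigotimes_{v \ne u,u'} B_{\varPhi_v,\1},
\]
with $C$ at $u$ and $C'$ at $u'$.
The right side of \eqref{eq:compare} shows that $R$ is multiplicity-free.
It also shows that, for irreducible $C$ and $C'$,
\[
 [C,C'] \subset R \iff C = C' = B_{\phi,\xi} \text{ for some } \xi \in \hat{S}_\phi .
\]
The left side, together with Lemma \ref{l:base} at all $v \ne u,u'$, shows that $[A_{\phi,\eta},A_{\phi,\eta}] \subset R$ for every $\eta$.
Hence each $A_{\phi,\eta}$ is either zero or equal to a single $B_{\phi,\xi}$.

Conversely, $[B_{\phi,\xi},B_{\phi,\xi}]$ occurs in the left side, so each $B_{\phi,\xi}$ lies in some $A_{\phi,\eta}$.
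The $B_{\phi,\xi}$ are distinct, and $\xi$ and $\eta$ range over the same finite set.
This gives the permutation $\beta$, and $\beta(\1) = \1$ by Lemma \ref{l:base}.
\end{proof}

\subsection{The permutation is trivial}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $\rho$ be an irreducible summand of the good parameter $\phi$.
Let $\kappa \in \hat{S}_\phi$ be $-1$ on $a_\rho$ and $1$ on the other basis elements.
These characters generate $\hat{S}_\phi$ as $\rho$ varies, and $\beta(\1) = \1$.
So it suffices to prove that
\begin{equation}
\label{eq:step}
 \beta(\eta \kappa) = \beta(\eta) \kappa \quad \text{for all } \eta \in \hat{S}_\phi.
\end{equation}

We choose a globalization in the following order.
First choose the $\varPhi_i$ with $\rho_i \not\cong \rho$.
Next choose a finite place $w \ne u,u'$ at which they are all unramified.
Finally choose the $\varPhi_i$ with $\rho_i \cong \rho$ to be Steinberg at $w$, by Lemma \ref{l:global} with $S = \{u,u',w\}$.
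Then $S_{\varPhi_w}$ has order $2$, and its nontrivial character $\sgn$ has the same pullback to $S_\varPhi$ as $\kappa$.

The character with components $\eta\kappa$, $\eta$, $\sgn$ at $u$, $u'$, $w$, and $\1$ elsewhere, is therefore trivial on $S_\varPhi$.
Apply Lemma \ref{l:perm} at these three places and Lemma \ref{l:base} at the others.
We find that the left side of \eqref{eq:compare} contains
\[
 B_{\phi,\beta(\eta\kappa)} \otimes B_{\phi,\beta(\eta)} \otimes B_{\varPhi_w,\sgn} \otimes \bigotimes_{v \ne u,u',w} B_{\varPhi_v,\1}.
\]
So does the right side.
This means that $\beta(\eta\kappa) \beta(\eta) \kappa$ has trivial pullback to $S_\varPhi$.
As $S_\varPhi \to S_\phi$ is surjective, \eqref{eq:step} follows.
\end{proof}

The proof of Theorem \ref{t:main2} is now complete, apart from Lemma \ref{l:global}.

\appendix

\section{\textbf{Proof of the globalization lemma}}
\label{a:global}

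It is enough to find one $\varPhi$ for every $S$.
Indeed, to obtain another, add to $S$ a finite place where those already found are unramified, and prescribe the Steinberg representation there.

\subsection{Totally imaginary fields}

We use the following theorem of Ichino--Lapid--Mao \cite[Corollary A.8]{ilm}, which rests on the method of Sakellaridis--Venkatesh \cite{sv}.
Given $\psi_v$-generic square-integrable representations of $\Mp_{2m}(\F_v)$ at finitely many finite places, there is an irreducible globally $\psi$-generic cuspidal representation with these components.
We pass from $\Mp_{2m}$ to $\GL_{2m}$ as in \cite{ilm} and \cite[Appendix A]{gi}.

For $v \in S$, the representation $\sigma_v = \sigma_{\rho_v,\1}$ of $\SO_{2m+1}(\F_v)$ is square-integrable and generic \cite[Proposition 8.3.2]{a}.
At one more finite place $v_0$, choose a generic supercuspidal $\sigma_{v_0}$.
The representations $\theta^{-1}(\sigma_v)$ are square-integrable and $\psi_v$-generic \cite{gs}, so they are components of a globally $\psi$-generic cuspidal representation $\varPi$.

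The global lift $\varSigma$ of $\varPi$ to $\SO_{2m+1}$ is nonzero and globally generic \cite{furusawa}.
Since $\sigma_{v_0}$ is supercuspidal, $\varPi_{v_0}$ does not occur earlier in the split tower \cite{kudla}.
Hence $\varSigma$ is cuspidal and irreducible, and $\varSigma_v = \sigma_v$ for $v \in S$.
The $A$-parameter $\varPhi$ of a globally generic cuspidal representation is generic \cite{ckpss}.
So \eqref{eq:amf1} gives $\varPhi_v = \rho_v$ for $v \in S$, and $\varPhi$ is cuspidal because $\rho_v$ is irreducible.
Finally, the global lift of $\varSigma$ back to $\Mp_{2m}$ is not orthogonal to $\varPi$.
The lifts of $\varSigma$ to smaller rank vanish by \eqref{eq:unram}, so $L(\frac12,\varPhi) \ne 0$ by the converse in Theorem \ref{t:rallis}.

\subsection{Totally real fields}

Here $m=1$.
Choose a finite place $v_0 \notin S$.
By limit multiplicities \cite{clozel}, there is a cuspidal representation $\varPhi$ of $\PGL_2$ with the prescribed square-integrable components at $S$ which is Steinberg at $v_0$.

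Let $\chi$ be a quadratic Hecke character which is unramified and nontrivial at $v_0$, and trivial at $S$, at infinity and at the other ramified places of $\varPhi$.
Twisting by $\chi$ changes the local root number by $-1$ at $v_0$ and by $\chi_v(-1)$ elsewhere.
It therefore changes the sign of $\epsilon(\frac12,\varPhi)$, and we may assume that this sign is $1$.
By \cite[Th\'eor\`eme 4]{w2} or \cite[Theorem B]{fh}, there is then a quadratic Hecke character $\chi'$, trivial at $S$, such that $L(\frac12,\varPhi \otimes \chi') \ne 0$.
The representation $\varPhi \otimes \chi'$ has the required properties. \qed

\end{document}
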